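\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\convw}{\stackrel{w}{\rightarrow}}
\renewcommand{\qedsymbol}{$\bullet$}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Nota}[Theo]{Remark}
\newtheorem{Ejem}[Theo]{Example}

\title{\sc An elementary proof of the limit theorems for Galton's rank order statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galton's statistic measures the set on which one sample quantile function exceeds
another. Del Barrio, Cuesta-Albertos and Matr\'an found its rate of convergence and its
limit law when the population quantile functions have finitely many regular contact
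points. We give a short proof of their theorem, based on the central limit theorem and
the fourth moment of the binomial law. It needs no strong approximation and no
functional limit theorem, and one computation covers inner and extremal contacts of
every order. The method also yields their consistency criterion and their limit laws for
contact sets of positive measure. All their Lipschitz assumptions are removed, and the
printed limit for extremal contacts of order one is corrected.
\end{abstract}

\noindent{\it Keywords:} Galton rank order statistic, quantile functions, contact
points, order statistics, method of moments.

\section{Introduction and main results}

Asked by Darwin to compare the heights of crossed and self-fertilised plants, Galton
sorted the two samples and compared the plants of equal rank. For two samples of size
$n$ from one continuous law, the number of ranks at which the first sample wins is
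uniform on $\{0,\dots,n\}$; see \cite{CF,Hodges}. That number is $n\gamma(F_n,G_n)$,
where $F_n,G_n$ are the sample distribution functions (d.f.'s) and
\[
\gamma(F,G):=\ell\{t\in(0,1):F^{-1}(t)>G^{-1}(t)\},\qquad
F^{-1}(t):=\inf\{x:F(x)\ge t\},
\]
with $\ell$ denoting Lebesgue measure. Our subject is the behaviour of
$\gamma(F_n,G_m)$ for large independent i.i.d.\ samples from $F$ and $G$.

Gross and Holland \cite{GH} obtained the limit law of the unnormalized statistic for
$n=m$ and absolutely continuous d.f.'s by computing moments. Unequal sample sizes were
treated in \cite{BN} for $F=G$. As a measure of departure from stochastic dominance,
$\gamma$ was studied in \cite{ABCM} for d.f.'s with one crossing, and in \cite{ZHC} for
finitely many crossings in a density ratio model. The general theory is due to del
Barrio, Cuesta-Albertos and Matr\'an \cite{BCM}, following their preprint \cite{BCM0}.
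More recently, Beare and Kaji \cite{BK} characterized the weak convergence of the P-P
process in $L^1$. This does not by itself give the rates for $\gamma(F_n,G_m)$, which
are decided on shrinking neighbourhoods of the contact points.

The only proof of the general theorem that we know of is that of \cite{BCM}. After an
analysis of several kinds of contact sets, it replaces the uniform quantile processes by
Brownian bridges through the Koml\'os--Major--Tusn\'ady approximation, and uses a
Lipschitz condition to control the error. Inner contacts, extremal contacts of order one
and extremal contacts of higher order receive separate arguments. These are then joined
by a total variation bound for order statistics from \cite{Reiss}.

All these steps can be avoided. The statistic is the integral of a \emph{bounded}
process, so its moments involve only finitely many order statistics at a time. It is
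therefore enough to find finite-dimensional limits and to bound, at a \emph{single}
point $t$, the probability that the sample quantiles are in the wrong order.

The principle behind this reduction (Lemma \ref{integrals}) is well known; see
\cite[Appendix I]{IH} and \cite{CK}. Its use here is in the spirit of \cite{GH}. From
\cite{BCM} we keep the reduction to uniform samples through $F\circ G^{-1}$, the
localization and the scales. We also use the classical representation of order
statistics by exponential sums, which serves there for extremal contacts of order one.
Our contribution is to show that the bound \eqref{envelope} and the identity
\eqref{identity} then suffice for every case. No result of \cite{BCM} is assumed.

\subsection{Main results}

Put $F_G:=F\circ G^{-1}$ and $\tilde\Gamma:=\{t\in(0,1):F_G(t)=t\}$. The first result
contains Theorems 1.1--1.3 of \cite{BCM} (we refer throughout to the arXiv version). For
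the two-sample limit law, that paper assumes that $F_G$ is Lipschitz and that $n$ and
$m$ are comparable. Neither condition is needed.

\begin{Theo}\label{consistency}
Let $F,G$ be any d.f.'s and let $B$ be a Brownian bridge. As $n,m\to\infty$, both
$\gamma(F_n,G_m)-\gamma(F,G)$ and $\gamma(F_n,G)-\gamma(F,G)$ converge in law to
$\ell\{t\in\tilde\Gamma:B(t)>0\}$. Each tends to $0$ a.s.\ if and only if
$\ell(\tilde\Gamma)=0$.
\end{Theo}

The rates depend on the way in which the quantile functions meet.

\begin{Defi}\label{contact}
A point $t\in[0,1]$ is a \emph{contact point} if the intervals
$[F^{-1}(t),F^{-1}(t+)]$ and $[G^{-1}(t),G^{-1}(t+)]$ intersect. For $t=0,1$ each
interval stands for the one-sided limit, finite or not. The set of contact points is
$\Gamma^*$. Those in $(0,1)$ are \emph{inner} and the others are \emph{extremal}.

A contact point $t_0$ is \emph{regular} if $\Delta(h):=F_G(t_0+h)-t_0-h$ satisfies
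\begin{equation}\label{regular}
\lim_{h\uparrow0}\frac{\Delta(h)}{|h|^{r_L}}=C_L,\qquad
\lim_{h\downarrow0}\frac{\Delta(h)}{|h|^{r_R}}=C_R
\end{equation}
for some $r_L,r_R\ge1$ and some nonzero reals $C_L,C_R$. Its \emph{order} is
$r:=\max(r_L,r_R)$. At an extremal point only the available side is considered, and its
exponent and constant are written $r$ and $C$. The \emph{effective order} is $\rho:=r$
at an inner point and $\rho:=r-\frac12$ at an extremal point.
\end{Defi}

These are the notions of \cite{BCM}, except that regularity there also requires $F_G$ to
be Lipschitz near $t_0$.

To describe the limits, fix $\lambda\in(0,1)$. Take Brownian bridges $B_1,B_2$, Brownian
motions $W_0,W_1$, and sequences $S^1,\dots,S^4$ of partial sums of i.i.d.\ exponential
variables with mean one, all independent. Set
\[
B_\lambda:=\frac{B_1}{\sqrt\lambda}-\frac{B_2}{\sqrt{1-\lambda}},\qquad
Q_0(y):=\frac{(1-\lambda)S^1_{\lceil\lambda y\rceil}}
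{\lambda S^2_{\lceil(1-\lambda)y\rceil}},\qquad
Q_1(y):=\frac{(1-\lambda)S^3_{\lceil\lambda y\rceil}}
{\lambda S^4_{\lceil(1-\lambda)y\rceil}}.
\]
For a regular inner point let
\begin{equation}\label{Tinner}
T(t_0):=\sum_{\substack{s\in\{L,R\}\\ r_s=r}}\sgn(C_s)
\bigg[\Big(\frac{B_\lambda(t_0)}{C_s}\Big)^{+}\bigg]^{1/r}
+I\{r=1\}\,\frac{\sgn C_L-\sgn C_R}{2}\,\frac{B_2(t_0)}{\sqrt{1-\lambda}}.
\end{equation}
For a regular extremal point let
\begin{align}
T(t_0)&:=\sgn(C)\,\ell\big\{y>0:W_{t_0}(y)/C>\sqrt{\lambda(1-\lambda)}\,y^r\big\}
&&\text{if }r>1,\label{Thigh}\\
T(t_0)&:=\sgn(C)\,\ell\big\{y>0:(-1)^{t_0}(Q_{t_0}(y)-1)/C>1\big\}
&&\text{if }r=1.\label{Tone}
\end{align}
Formulas \eqref{Tinner} and \eqref{Thigh} are those of \cite{BCM}, written more
compactly. Formula \eqref{Tone} agrees with the limit reached in the proof of Theorem
1.6 of \cite{BCM}, which is carried out for $t_0=0$ and $C>0$. It differs from the
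expression printed in the introduction of that paper, and Example \ref{misprint} shows
that the change is necessary.

The contribution of a contact point $t_0$ to the estimation error is
\[
\ell^{t_0}_{n,m}:=\ell\{t:|t-t_0|<\eta,\ F_n^{-1}(t)>G_m^{-1}(t)\}
-\ell\{t:|t-t_0|<\eta,\ F^{-1}(t)>G^{-1}(t)\},
\]
where $t$ ranges over $(0,1)$ and $\eta>0$ is small and fixed. The next result is a
joint version of Theorems 1.5 and 1.6 of \cite{BCM}.

\begin{Theo}\label{local}
Let $t_1,\dots,t_k$ be distinct regular contact points with effective orders
$\rho_1,\dots,\rho_k$. Let $n,m\to\infty$ with $n/(n+m)\to\lambda\in(0,1)$. For every
sufficiently small $\eta>0$,
\[
\big((n+m)^{1/(2\rho_i)}\,\ell^{t_i}_{n,m}\big)_{i\le k}\convw\big(T(t_i)\big)_{i\le k}.
\]
\end{Theo}

It leads directly to the main theorem, which is Theorem 1.7 of \cite{BCM}.

\begin{Theo}\label{main}
Suppose that $\Gamma^*=\{t_1,\dots,t_k\}$, $k\ge1$, and that each $t_i$ is regular with
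effective order $\rho_i$. Put $\rho_0:=\max_i\rho_i$. If $n,m\to\infty$ with
$n/(n+m)\to\lambda\in(0,1)$, then
\[
(n+m)^{1/(2\rho_0)}\big(\gamma(F_n,G_m)-\gamma(F,G)\big)
\convw\sum_{i:\,\rho_i=\rho_0}T(t_i).
\]
\end{Theo}

\subsection{Organization of the paper}

Section \ref{sec:prelim} writes the estimation error as an integral and gives the
convergence criterion for such integrals. Theorem \ref{consistency} is proved in Section
\ref{sec:consistency}. Section \ref{sec:rates}, which does not depend on Section
\ref{sec:consistency}, proves Theorems \ref{local} and \ref{main} and ends with an
example. The Appendix proves the two facts about uniform order statistics that we use.

\subsection{Notation}

We write $I\{\cdot\}$ for an indicator, $x^+$ for $\max(x,0)$ and $\convw$ for
convergence in law. We put $N:=n+m$, and a subscript $N$ marks dependence on the pair
$(n,m)$. Limits in law are taken along an arbitrary admissible sequence of pairs.

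The samples are realized as $F^{-1}(U_i)$ and $G^{-1}(V_j)$, with all $U_i,V_j$
independent and uniform on $(0,1)$. The quantile functions of the uniform samples are
$\U_n(t):=U_{(\lceil nt\rceil)}$ and $\V_m(t):=V_{(\lceil mt\rceil)}$. Thus
$F_n^{-1}=F^{-1}\circ\U_n$ and $G_m^{-1}=G^{-1}\circ\V_m$. By the Glivenko--Cantelli
theorem, $\U_n$ and $\V_m$ a.s.\ converge uniformly to the identity.

\section{Quantile transforms and random integrals}\label{sec:prelim}

Since $F^{-1}(u)\le x$ is equivalent to $u\le F(x)$, we have, for $u,v\in(0,1)$,
\[
\chi(u,v):=I\{F^{-1}(u)>G^{-1}(v)\}=I\{u>F_G(v)\}.
\]
Let $D_N(t):=\chi(\U_n(t),\V_m(t))-\chi(t,t)$ on $(0,1)$, and $D_N:=0$ elsewhere. Then
$|D_N|\le1$ and
\begin{equation}\label{repr}
\gamma(F_n,G_m)-\gamma(F,G)=\int_0^1D_N(t)\,dt,\qquad
\ell^{t_0}_{n,m}=\int_{t_0-\eta}^{t_0+\eta}D_N(t)\,dt.
\end{equation}

\begin{Lemm}\label{away}
Let $A\subset[0,1]\setminus\Gamma^*$ be compact. Almost surely, $D_N$ vanishes on $A$
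for all large $n$ and $m$.
\end{Lemm}

\begin{proof}
For $t\in A$, some real $x$ lies strictly between the two intervals of Definition
\ref{contact}. Quantile functions are monotone and left continuous, so within some
distance $2\varepsilon_t>0$ of $t$ one of them stays below $x$ and the other above $x$.
Hence $\chi(u,v)$ is constant for $u,v$ in that neighbourhood. It follows that $D_N=0$
on $(t-\varepsilon_t,t+\varepsilon_t)$ once $\U_n$ and $\V_m$ are uniformly within
$\varepsilon_t$ of the identity. Finitely many such intervals cover $A$.
\end{proof}

\begin{Nota}
One may prefer to call $0$ a contact point when $F_G(0+)=0$, and $1$ when $F_G(1-)=1$.
The lemma, and with it Theorem \ref{main}, also holds under this convention. Indeed,
$F_G(0+)>0$ gives $\chi=0$ near $(0,0)$, and $F_G(1-)<1$ gives $\chi=1$ near $(1,1)$.
\end{Nota}

The next lemma is a dominated convergence theorem for convergence in law.

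\begin{Lemm}\label{integrals}
Let $Z_N^i$ and $Z^i$, $1\le i\le k$, be jointly measurable processes indexed by $\R$
with values in $[-1,1]$. Suppose that, for arguments outside a fixed Lebesgue null set,
\begin{itemize}
\item[(a)] the finite-dimensional laws of $(Z_N^i)_{i\le k}$ converge to those of
$(Z^i)_{i\le k}$;
\item[(b)] $E|Z_N^i(y)|\le g(y)$ for all $N$ and $i$, where $g$ is integrable.
\end{itemize}
Then each $Z^i$ is a.s.\ integrable and
$(\int Z_N^i)_{i\le k}\convw(\int Z^i)_{i\le k}$.
\end{Lemm}

\begin{proof}
Fix $M>0$. By Fubini's theorem, (a) and bounded convergence,
\[
E\prod_{j=1}^p\int_{-M}^MZ_N^{i_j}
=\int_{[-M,M]^p}E\prod_{j=1}^pZ_N^{i_j}(y_j)\,dy_1\cdots dy_p
\longrightarrow E\prod_{j=1}^p\int_{-M}^MZ^{i_j}
\]
for all $p$ and $i_1,\dots,i_p$. The vectors of truncated integrals lie in a fixed cube,
so convergence of their moments gives convergence in law. By (a), the bound (b) passes
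to $Z^i$. Truncation therefore changes each integral by at most $\int_{|y|>M}g$ in
$L^1(P)$, uniformly in $N$. Test against a bounded Lipschitz function and let
$M\to\infty$.
\end{proof}

\section{Consistency and contact sets of positive measure}\label{sec:consistency}

\begin{proof}[Proof of Theorem \ref{consistency}]
If $t\notin\tilde\Gamma$ is a continuity point of $F_G$, then $\chi$ is constant near
$(t,t)$. The monotone function $F_G$ has at most countably many discontinuities, so the
Glivenko--Cantelli theorem and bounded convergence give
\begin{equation}\label{off}
\int_{(0,1)\setminus\tilde\Gamma}D_N\to0\quad\text{a.s.}
\end{equation}

Almost every $t\in\tilde\Gamma$ is both an accumulation point of $\tilde\Gamma$ and, by
Lebesgue's theorem on monotone functions, a point of differentiability of $F_G$. At such
a point $F_G'(t)=1$, that is, $F_G(v)=v+o(|v-t|)$. Consequently,
\[
\sqrt{\tfrac{nm}{N}}\,\big(\U_n(t)-F_G(\V_m(t))\big)
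=\sqrt{\tfrac mN}\,\sqrt n\,(\U_n(t)-t)-\sqrt{\tfrac nN}\,\sqrt m\,(\V_m(t)-t)+o_P(1).
\]
We apply the central limit theorem for sample quantiles, which is the inner case of
Lemma \ref{fidi} with $y=0$. Along any subsequence with $n/N\to\lambda\in[0,1]$, the
finite-dimensional laws of the right side tend to those of
$\sqrt{1-\lambda}\,B_1-\sqrt\lambda\,B_2$. This is a Brownian bridge for every
$\lambda$, so the convergence holds along the whole sequence.

On $\tilde\Gamma$, $D_N(t)$ is the indicator that the left side is positive, and
$P(B(t)=0)=0$. Lemma \ref{integrals}, with $g$ the indicator of $(0,1)$, yields
\[
\int_{\tilde\Gamma}D_N\convw\ell\{t\in\tilde\Gamma:B(t)>0\}.
\]
With \eqref{off}, this gives the limit law. If $\ell(\tilde\Gamma)=0$, then \eqref{off}
gives a.s.\ convergence to $0$. Otherwise such convergence fails, because the limit law
has mean $\ell(\tilde\Gamma)/2>0$. For $\gamma(F_n,G)$, replace $\V_m(t)$ by $t$ and
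$\sqrt{nm/N}$ by $\sqrt n$.
\end{proof}

\section{Rates of convergence}\label{sec:rates}

Fix a regular contact point $t_0$ and put $a:=N^{-1/(2\rho)}$. Let $J$ be $\R$,
$(0,\infty)$ or $(-\infty,0)$ according as $t_0$ is inner, $0$ or $1$. By \eqref{repr},
\[
N^{1/(2\rho)}\ell^{t_0}_{n,m}=\int_JZ_N(y)\,dy,\qquad
Z_N(y):=D_N(t_0+ay)\,I\{|ay|<\eta\}.
\]
We shall read both hypotheses of Lemma \ref{integrals} from the relation
\begin{equation}\label{chi}
\chi(u,v)=I\{u-v>\Delta(v-t_0)\}.
\end{equation}
It also explains the scale. At distance $a$ from $t_0$, the size of $\U_n-\V_m$ is
$N^{-1/2}$ for an inner point and $(a/N)^{1/2}$ for an extremal point. In both cases
this equals $a^r$, the size of $\Delta$ on its flatter side.

\begin{Lemm}\label{domination}
Let $n/N\to\lambda\in(0,1)$. For every small $\eta>0$ there is a constant $K$ such that
\begin{equation}\label{envelope}
E|Z_N(y)|\le\min(1,K|y|^{-4\rho})\qquad\text{for all $N$ and all }y\ne0.
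\end{equation}
\end{Lemm}

\begin{proof}
Take $\eta<1/4$, with $2\eta<\min(t_0,1-t_0)$ if $t_0$ is inner. By \eqref{regular}, for
small $\eta$ there is $c\in(0,1)$ such that, on $\{h\in J:0<|h|<2\eta\}$, the function
$\Delta$ has constant sign on each side of $0$ and $|\Delta(h)|\ge c|h|^r$.

Let $t=t_0+h$ with $h\in J$ and $0<|h|<\eta$. Put $\tau:=\min(t,1-t)$ and
$\delta:=\frac c3|h/2|^r$, so that $\delta\le|h|/2\le\tau$. If $u$ and $v$ are within
$\delta$ of $t$, then $v-t_0$ lies between $h/2$ and $3h/2$. Thus $\Delta(v-t_0)$ has
the sign of $\Delta(h)$, and its modulus is at least $3\delta>|u-v|$. By \eqref{chi},
$\chi(u,v)=\chi(t,t)$. The tail bound of Lemma \ref{tail} now gives
\[
E|D_N(t)|\le P(|\U_n(t)-t|>\delta)+P(|\V_m(t)-t|>\delta)
\le K\Big(\frac{\tau}{N|h|^{2r}}\Big)^2\le\frac{K}{(N|h|^{2\rho})^2}.
\]
The last step uses $\tau\le1$ at an inner point and $\tau=|h|$ at an extremal point. It
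remains to put $h=ay$ and note that $Na^{2\rho}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $4\rho\ge2$, the bound \eqref{envelope} is integrable. This is condition (b) of
Lemma \ref{integrals}. We check condition (a) and then evaluate the limit.

\medskip\noindent\emph{Finite-dimensional limits.}
For $y\in J$ and $t=t_0+ay$ define
\[
\alpha_N(y):=\frac{\U_n(t)-t}{a^r},\qquad
\beta_N(y):=\frac{\V_m(t)-t}{a^r},\qquad
\varphi_N(y):=\frac{\Delta(ay)}{a^r}.
\]
As soon as $|ay|<\eta$, relation \eqref{chi} gives the exact identity
\begin{equation}\label{identity}
Z_N(y)=I\big\{\alpha_N(y)-\beta_N(y)>\varphi_N\big(y+a^{r-1}\beta_N(y)\big)\big\}
-I\{0>\varphi_N(y)\}.
\end{equation}
Every ingredient has a limit. First, $a^{r-1}\to\theta:=I\{r=1\}$. Next, let
$z_N\to z\in J\setminus\{0\}$, and let $s\in\{L,R\}$ be the side on which $z$ lies. By
\eqref{regular},
\[
\varphi_N(z_N)\to\varphi(z):=
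\begin{cases}C_s|z|^r&\text{if }r_s=r,\\ \sgn(C_s)\cdot\infty&\text{if }r_s<r.\end{cases}
\]
Finally, by Lemma \ref{fidi}, outside a countable set of arguments the
finite-dimensional laws of $\alpha_N$ converge to those of
\begin{equation}\label{alpha}
\alpha(y):=
\begin{cases}
B_1(t_0)/\sqrt\lambda&\text{if $t_0$ is inner},\\
W(|y|)/\sqrt\lambda&\text{if $t_0$ is extremal and }r>1,\\
\sgn(y)\,S_{\lceil\lambda|y|\rceil}/\lambda-y&\text{if $t_0$ is extremal and }r=1.
\end{cases}
\end{equation}
Here $W$ is a Brownian motion and $S$ is a sequence of exponential partial sums. The
second sample gives an independent limit $\beta$ of the same form, with $1-\lambda$ and
$B_2$ in place of $\lambda$ and $B_1$. These convergences hold jointly for
$t_1,\dots,t_k$. The limits at $0$, at $1$ and at the inner points form three
independent groups. Set
\[
Z(y):=I\big\{\alpha(y)-\beta(y)>\varphi\big(y+\theta\beta(y)\big)\big\}
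-I\{0>\varphi(y)\}\qquad(y\in J),
\]
with $\varphi(0):=0$, and $Z:=0$ outside $J$.

For fixed $y\in J\setminus\{0\}$, the point $y+\theta\beta(y)$ a.s.\ belongs to
$J\setminus\{0\}$. A tie in the first indicator has probability zero, because
$\alpha(y)$ has a continuous law and is independent of $\beta(y)$. Given finitely many
pairs $(t_0,y)$, Skorokhod's representation lets us assume that the corresponding
vector of values $\alpha_N(y),\beta_N(y)$ converges a.s. Then \eqref{identity} gives
$Z_N(y)\to Z(y)$ a.s.\ for each pair. This proves (a). By Lemma \ref{integrals}, the
variables $N^{1/(2\rho_i)}\ell^{t_i}_{n,m}$ converge jointly in law to the corresponding
integrals $\int_JZ$.

\medskip\noindent\emph{The value of $\int_JZ$.}
By Fubini's theorem, ties a.s.\ occupy a null set of $y$'s. We may therefore use
\begin{equation}\label{signs}
I\{x>Cw\}-I\{0>C\}=\sgn(C)\,I\{x/C>w\}\qquad(C\ne0,\ x\ne Cw).
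\end{equation}

Let $t_0$ be extremal. If $r>1$, then $\theta=0$ and
$\alpha(y)-\beta(y)=W_{t_0}(|y|)/\sqrt{\lambda(1-\lambda)}$ for a Brownian motion
$W_{t_0}$. So \eqref{signs} with $w=|y|^r$ gives \eqref{Thigh}. If $r=1$, take
$w=|y+\beta(y)|$. Then $\alpha(y)-\beta(y)=(-1)^{t_0}(Q_{t_0}(|y|)-1)\,w$, and
\eqref{signs} gives \eqref{Tone}.

Let $t_0$ be inner. Now $\alpha-\beta=B_\lambda(t_0)$ and
$b:=\theta\beta=\theta B_2(t_0)/\sqrt{1-\lambda}$ do not depend on $y$. With
$f(y):=I\{0>\varphi(y)\}$,
\[
Z(y)=\big[I\{B_\lambda(t_0)>\varphi(y+b)\}-f(y+b)\big]+\big[f(y+b)-f(y)\big].
\]
Integrate the first bracket in the variable $z=y+b$. A side on which $\varphi$ is
infinite contributes $0$. By \eqref{signs}, a side with $r_s=r$ contributes
$\sgn(C_s)[(B_\lambda(t_0)/C_s)^+]^{1/r}$. The function $f$ is constant on each side of
$0$, with jump $(\sgn C_L-\sgn C_R)/2$, so the second bracket integrates to $b$ times
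this jump. The total is \eqref{Tinner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eta$ so small that Theorem \ref{local} applies and the intervals
$(t_i-\eta,t_i+\eta)$ are disjoint. Apply Lemma \ref{away} to the complement of their
union in $[0,1]$. By \eqref{repr}, almost surely,
\[
\gamma(F_n,G_m)-\gamma(F,G)=\sum_{i=1}^k\ell^{t_i}_{n,m}\qquad\text{for all large }n,m.
\]
Multiply by $N^{1/(2\rho_0)}$ and use Theorem \ref{local}. The terms with
$\rho_i<\rho_0$ tend to $0$ in probability.
\end{proof}

\subsection{An example}

\begin{Ejem}\label{misprint}
In place of \eqref{Tone}, the introduction of \cite{BCM} gives, at both endpoints,
\begin{equation}\label{printed}
\sgn(C)\,\lambda(1-\lambda)\,\ell\big\{y>0:\sgn(C)\lambda S'_{\lceil(1-\lambda)y\rceil}
>\sgn(C)(1-\lambda)(1+C)S_{\lceil\lambda y\rceil}\big\},
\end{equation}
where $S,S'$ are independent sequences of exponential partial sums. Let $n=m$, let $G$
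be uniform on $(0,1)$, and put $M:=\#\{j\ge1:S_j>2S_j'\}$. The random walk $S_j-2S_j'$
has negative drift and its steps have support $\R$. Hence $M$ is a.s.\ finite and
$P(M=1)>0$.

If $F$ is uniform on $(0,\frac12)$, then $\Gamma^*=\{0\}$, $r=C=1$ and $\gamma(F,G)=0$.
Theorem \ref{main} gives $2n\gamma(F_n,G_n)\convw2M$. The variable \eqref{printed} has
the law of $M/2$, which cannot be a limit of even integers. So the factor
$\lambda(1-\lambda)$ cannot stand.

If $F$ is uniform on $(\frac12,1)$, then $\Gamma^*=\{1\}$, $r=1$ and $C=-1$. The
reflection $x\mapsto1-x$ reduces this case to the previous one and changes the sign of
the error. The limit is thus $-2M$, in agreement with \eqref{Tone}, whereas
\eqref{printed} vanishes. The slope of $F_G$ at $1$ is $1-C$ rather than $1+C$.
\end{Ejem}

\appendix
\section{Appendix. Uniform order statistics}

Both lemmas are classical in substance (see \cite{Reiss}). We prove them in the form
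used above.

\begin{Lemm}\label{tail}
If $t\in(0,1)$, $\tau=\min(t,1-t)$ and $0<\delta\le\tau$, then
\[
P(|\U_n(t)-t|>\delta)\le28\Big(\frac{\tau}{n\delta^2}\Big)^2.
\]
\end{Lemm}

\begin{proof}
We may assume $n\delta^2\ge\tau$, and then $n\tau\ge1$. Let
$\nu(s):=\#\{i\le n:U_i\le s\}$, so that $\U_n(t)\le s$ if and only if $\nu(s)\ge nt$.
The event in question forces $|\nu(s)-ns|\ge n\delta$ for $s=t-\delta$ or $s=t+\delta$.
For either value, $\nu(s)$ is binomial with variance $\sigma^2\le2n\tau$. Its fourth
central moment is at most $3\sigma^4+\sigma^2\le14(n\tau)^2$. Apply Markov's inequality.
\end{proof}

\begin{Lemm}\label{fidi}
Let $n/N\to\lambda\in(0,1)$. Take finitely many distinct points $t_0\in[0,1]$, each with
a number $r\ge1$, and define $a$, $J$ and $\alpha_N$ for each as in Section
\ref{sec:rates}. At extremal points with $r=1$, exclude the arguments $y$ for which
$\lambda y$ is an integer. Then the joint finite-dimensional laws of the processes
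$\alpha_N$ converge to those of the processes \eqref{alpha}. All inner points share the
bridge $B_1$. This bridge, the limit at $0$ and the limit at $1$ are independent.
\end{Lemm}

\begin{proof}
Let $S_j=\xi_1+\dots+\xi_j$, with $\xi_j$ i.i.d.\ exponential of mean one. The vector
$(U_{(j)})_{j\le n}$ has the law of $(S_j/S_{n+1})_{j\le n}$
\cite[Section 1.6]{Reiss}. With $t=t_0+ay$, we may thus write
\[
\alpha_N(y)=\frac{n}{S_{n+1}}\cdot\frac{S_{\lceil nt\rceil}-tS_{n+1}}{na^r}.
\]
The first factor tends to $1$ and can be dropped. Fix finitely many pairs $(t_0,y)$.
Since every $a$ tends to $0$, there are integers $q=o(n)$ with $q\ge na|y|+1$ for all
these pairs. Divide $\xi_1,\dots,\xi_{n+1}$ into three blocks: the first $q$ variables,
the last $q$, and the rest.

If $t_0=0$, then $a^r=\sqrt{a/N}$, so $t(S_{n+1}-n)/(na^r)=O_P(\sqrt a)$. Up to
$o_P(1)$, the second factor is therefore
\[
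\frac{S_{\lceil nay\rceil}-nay}{na^r},
\]
a function of the first block. If $r>1$, then $na\to\infty$ and
$na^r\sim\sqrt{\lambda na}$. The central limit theorem, applied to the independent
increments of $S$, gives the limit $W(y)/\sqrt\lambda$. If $r=1$, then $na\to\lambda$
and eventually $\lceil nay\rceil=\lceil\lambda y\rceil$. The limit is then
$S_{\lceil\lambda y\rceil}/\lambda-y$.

If $t_0=1$, put $s=a|y|$ and let $\bar S_j$ be the sum of the last $j$ variables. Then
\[
S_{\lceil nt\rceil}-tS_{n+1}=-\big(\bar S_{\lfloor ns\rfloor+1}-sS_{n+1}\big).
\]
The preceding argument applies to the last block, with a change of sign.

If $t_0$ is inner, then $na^r\sim\sqrt{\lambda n}$ and
\[
S_{\lceil nt\rceil}-tS_{n+1}
=\sum_{j=1}^{n+1}\big(I\{j\le\lceil nt\rceil\}-t\big)(\xi_j-1)+O(1).
\]
Replace $t$ by $t_0$ in the sum and delete the first and last blocks. The change has
mean zero and variance $O(n|t-t_0|+q)=o(n)$. What remains is a function of the middle
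block. By the central limit theorem, these remaining sums, divided by $\sqrt n$,
converge jointly to centred Gaussian variables with covariances
$\min(t_0,t_0')-t_0t_0'$. This gives the limit $B_1(t_0)/\sqrt\lambda$.

The three blocks are independent, so the three convergences hold jointly, with
independent limits.
\end{proof}

\end{document}
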